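# Exact sum rules, localized modes, and limits to the suppression of relaxation processes in CsCdBr₃:Pr³⁺ and other doped crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exact relation between the one-phonon relaxation rates in a perfect and in a locally perturbed harmonic lattice is derived for arbitrary host structure, site symmetry and perturbation strength. Local stiffening is shown to lower the logarithmic mean of the rates below every cutoff frequency, and best possible two-sided bounds on this effect are obtained. Over a gapless phonon spectrum, the net suppression is fixed by the ratios of the localized mode frequencies to the band edge, and it vanishes if there are no such modes. Force constants, the impurity mass and adjacent vacancies drop out of this relation. Bounds on individual transitions and on integrated rates are also found. In a single vibrational channel, any net suppression by stiffening flattens the multiphonon energy gap law by an exactly known factor. The symmetric dimer in CsCdBr₃:Pr³⁺ serves as an illustration.

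## I. Introduction

Rare-earth (RE) doped CsCdBr₃ is a useful system for studying how an impurity modifies the vibrations that cause its own relaxation. The phonon spectrum ends near 180 cm⁻¹, and the dominant RE³⁺–vacancy–RE³⁺ center perturbs it strongly. Popova *et al.* [1] measured the widths of Pr³⁺ levels in this crystal and computed relaxation rates with the lattice model of Ref. [2]. Their perturbed lattice gave one-phonon rates 1.1 to 17 times smaller than the perfect one. They ascribed the reduction to stiffer impurity–ligand bonds, and also found that localized modes dominate the two-phonon decay of one level. These numerical results leave open whether stiffening always suppresses relaxation, and how large the effect can be.

The influence of defect vibrations on relaxation has long been studied in particular models [3], and the Green's function method for local defects is classical [4]. Conditions for the appearance of localized modes are known [5]. Recent first-principles calculations include up to three phonons, but treat one compound at a time [6]. General bounds on golden rule rates have been obtained for variations of the interaction [7]. Sum rules and bounds also exist for the photonic density of states and for sound absorbers [8]. We know of no host-independent law for the change of relaxation rates caused by local reconstruction of a lattice.

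The closest mathematical results are Bode's integral [9] and Case's sum rule for Jacobi matrices, with its block and finite-gap extensions [10]. For one coordinate and one changed force constant, Eq. (9) below is a rule of that type. We also use the standard dispersion relation between the modulus and phase of a perturbation determinant [11].

The aims of the present work are (i) to obtain an exact law for the relative displacements in a general center, including mass defects and vacancies, on any frequency window, (ii) to derive the resulting limits of suppression, and (iii) to determine the accompanying change of multiphonon relaxation. The work is analytical. As in Ref. [1], the lattice is harmonic, rates are given by the golden rule, and the same coupling constants are used in the two lattices being compared.

## II. Model of the impurity center

Consider an infinite lattice with a bounded force constant operator $\Phi\ge0$ and a diagonal mass matrix $M$, bounded above and away from zero. The index 0 refers to the host, which need not be periodic. The differences $\Delta\Phi$ and $\Delta M$ are confined to a finite cluster. We put $\lambda=\omega^2$. The host spectrum $E$ is a finite union of intervals in $\lambda$, with lowest point 0 and highest point $\lambda_M=\omega_M^2$.

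Let $G(\lambda)$ be the cluster block of $(\Phi-\lambda M)^{-1}$. The electrons interact with $d$ independent combinations $q=Qu$ of the cluster displacements. A transition with coupling vector $v$ has the one-phonon rate

$$
W(\omega)=\frac{2\pi}{\hbar}\,v^\dagger\rho(\omega^2)v\,[1+\bar n(\omega)],\qquad
\rho(\lambda)=\frac1\pi Q\,{\rm Im}\,G(\lambda+i0)\,Q^T, \tag{1}
$$

where $\bar n$ is the phonon occupation number. Relations between boundary values are understood to hold almost everywhere. We assume that $\rho_0$ is positive definite at the frequencies over which averages are taken, and define

$$
r=\det\rho/\det\rho_0 . \tag{2}
$$

Thus $r$ is the product of the $d$ principal values of $W/W_0$ as a function of $v$. It does not depend on temperature.

Two classes of centers are considered.

*A. Change of bonds.* Here $\Delta\Phi=Q^TKQ$ and $\Delta M=0$. The matrix $Q$ is arbitrary, and the host forces may have any range.

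*B. General reconstruction.* The cluster consists of a core with displacements $y$ and a shell with displacements $x$. In both lattices, core ions interact only with ions of the cluster. All masses and force constants within the cluster may change. The coordinates are $q=x-Py$, where $P$ subtracts from each ligand displacement that of its central ion. A vacancy is a core ion with all its bonds cut.

All matrices commute with the point group of the center. The formulas therefore also apply separately to each row of a real irreducible representation, with $d$ equal to its multiplicity. We call the case $d=1$ a *single channel*. In a single channel, $r=W/W_0$. Every even vibration of an octahedral site with $O_h$ symmetry is of this kind.

## III. Sum rules for one-phonon relaxation

### A. Ratio of the spectral densities

Put $U=\Delta\Phi-\lambda\Delta M$, $F=(1+G_0U)^{-1}$ and $D=\det(1+G_0U)$. The Dyson equation reads $G=FG_0$. For real $\lambda$ it gives

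$$
G-G^\dagger=F\left[G_0(1+UG_0^\dagger)-(1+G_0U)G_0^\dagger\right]F^\dagger
=F(G_0-G_0^\dagger)F^\dagger . \tag{3}
$$

In class A, let $g=QG_0Q^T$. Then $QF=RQ$ with $R=(1+gK)^{-1}$. Hence $\rho=R\rho_0R^\dagger$ and $\det R=1/D$.

In class B, introduce the core rows of the dynamical matrix, $C=(\Phi_{yy}-\lambda M_y,\ \Phi_{yx})$, and put

$$
X=\begin{pmatrix}C\\ Q\end{pmatrix},\qquad
p(\lambda)=\det X=\det(\Phi_{yy}+\Phi_{yx}P-\lambda M_y).
$$

The core is not coupled to the exterior, so $C_0G_0=(1,0)$. Taking the imaginary part gives $C_0\,{\rm Im}\,G_0=0$. Also, $C_0F^{-1}=C_0+(1,0)U=C$. These two facts imply

$$
X_0\,{\rm Im}\,G_0\,X_0^T=\begin{pmatrix}0&0\\0&\pi\rho_0\end{pmatrix},\qquad
XFX_0^{-1}=\begin{pmatrix}1&0\\ *&R\end{pmatrix},
$$

where the second equality defines $R$. By Eq. (3), again $\rho=R\rho_0R^\dagger$, now with $\det R=p/(p_0D)$. Setting $p=p_0=1$ in class A, we have in both classes

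$$
r(\lambda)=\left|\frac{p(\lambda)}{p_0(\lambda)D(\lambda+i0)}\right|^2 . \tag{4}
$$

### B. Frequency averaging

We use the exponential representation of Herglotz functions [11]. Let $f$ be analytic with ${\rm Im}\,f\ge0$ in the upper half-plane, and let it be real analytic near infinity with $f(\infty)>0$. Then

$$
\ln f(\lambda)=\ln f(\infty)+\int\frac{\xi_f(t)\,dt}{t-\lambda},\qquad
\xi_f(t)=\frac1\pi\arg f(t+i0)\in[0,1], \tag{5}
$$

and $\xi_f$ has compact support.

Build the defect in steps of rank one. First change the masses, one coordinate at a time. Then add the terms $k\,ee^T$ of the spectral decomposition of $\Delta\Phi$. Before a given step, write the Green's function of the coordinate concerned as $\int d\mu(t)/(t-\lambda)$. A mass step and a force constant step multiply $D$, respectively, by

$$
1+\frac{\delta m}{m}-\delta m\int\frac{t\,d\mu(t)}{t-\lambda},
\qquad\qquad 1+k\int\frac{d\mu(t)}{t-\lambda}.
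$$

In the mass steps $\mu$ is supported on $t\ge0$. Thus Eq. (5) applies to the factor if $\delta m<0$ or $k>0$, and to its reciprocal otherwise.

It follows that $D$ has the representation (5) with $D(\infty)=\det M/\det M_0$ and with a phase $\xi$ satisfying

$$
-n_-\le\xi\le n_+ .
$$

Here $n_+$ counts the stiffening or lightening steps, and $n_-$ counts the others. The function $\xi(t)$ is the Lifshitz–Krein spectral shift, the net number of modes pushed above $t$. It vanishes for $t<0$ and for large $t$. Outside $E$ it is piecewise constant. It drops at each zero $\omega_j^2$ of $D$, that is, at each localized mode, by the degeneracy of that mode.

For a finite union of intervals $I$, let $\langle\cdot\rangle_I$ be the average over its equilibrium measure $\nu_I$, the distribution of a unit charge with constant logarithmic potential on $I$. Put

$$
\gamma_I(t)=\int\ln|t-\lambda|\,d\nu_I(\lambda)+{\rm const}.
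$$

The constant is chosen so that this continuous function vanishes on $I$. It is then positive elsewhere. For $I=[0,\Omega^2]$,

$$
\langle f\rangle_\Omega=\frac2\pi\int_0^\Omega\frac{f(\omega^2)\,d\omega}{\sqrt{\Omega^2-\omega^2}},\qquad
\gamma_I(\omega^2)=2\,{\rm arccosh}\frac\omega\Omega\quad(\omega>\Omega).
$$

The density of $\nu_I$ has only inverse square root singularities and belongs to $L^{3/2}$, while $\xi\in L^3$. The Riesz duality formula for the Hilbert transform therefore permits interchange of the integrations in the average of Eq. (5):

$$
\langle\ln|D|\rangle_I=\ln D(\infty)+\int\xi(t)\gamma_I'(t)\,dt .
$$

Let $a_k$ and $a_k^0$ be the roots of $p$ and $p_0$. These polynomials have equal degrees, and their leading coefficients have the ratio $\det M_y/\det M_{0y}$. The core masses therefore cancel in the average of Eq. (4). We obtain the general sum rule

$$
\boxed{\ \langle\ln r\rangle_I=c_I-2\int\xi(t)\,\gamma_I'(t)\,dt\ } \tag{6}
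$$

with

$$
c_I=2\ln\frac{\det M_{0x}}{\det M_x}+2\sum_k\left[\gamma_I(a_k)-\gamma_I(a_k^0)\right].
$$

### C. Substitutional ions and vacancies

In class A, $c_I=0$. The same holds for substitutional ions of any mass, provided that each is bound only to its own ligands and the ligand masses are unchanged. Indeed, translational invariance then gives $\Phi_{yy}+\Phi_{yx}P=0$, so all roots vanish. For all these centers and every cutoff $\Omega$,

$$
\langle\ln r\rangle_\Omega=-4\int_\Omega^\infty\frac{\xi(\omega^2)\,d\omega}{\sqrt{\omega^2-\Omega^2}} . \tag{7}
$$

Now take $I=E$. Since $\gamma_E$ vanishes at every band edge, integration of Eq. (6) by parts leaves only the jumps of $\xi$:

$$
\langle\ln r\rangle_E=c_E-2\sum_j\gamma_E(\omega_j^2). \tag{8}
$$

The sum includes all localized modes, in gaps as well as above the spectrum, counted with their degeneracies.

Suppose that the center also contains a vacancy in place of an ion bound only to shell ions. The matrix defining $p_0$ is then block triangular. Its additional roots are the squared frequencies of the removed ion with all other ions held fixed. These are Rayleigh quotients of the host, so they lie in $[0,\lambda_M]$. The corresponding roots of $p$ are zero. Hence $c_E\le0$, and $c_E=0$ if the spectrum has no gaps. For a gapless spectrum, with or without the vacancy,

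$$
\boxed{\ \frac2\pi\int_0^{\omega_M}\frac{\ln r\ d\omega}{\sqrt{\omega_M^2-\omega^2}}
=-4\sum_j{\rm arccosh}\frac{\omega_j}{\omega_M}\ } \tag{9}
$$

Such a center produces no net suppression unless it has a localized mode. Otherwise, every decrease of $\ln r$ in one part of the spectrum is exactly compensated in another.

As a check, consider the even vibrations of a monatomic chain in which the two bonds of one atom are multiplied by $1+\beta$, with $\beta>0$. Writing $\lambda=\lambda_M(2+z+z^{-1})/4$ with $|z|\le1$, one finds $D=1-\beta z$ and

$$
r=\left[(1+\beta)^2-4\beta\,\omega^2/\omega_M^2\right]^{-1}. \tag{10}
$$

The mean of $\ln r$ is zero for $\beta\le1$ and equals $-2\ln\beta$ for $\beta>1$. A localized mode exists only in the second case, at $\omega_M(1+\beta)/(2\sqrt\beta)$. Both results agree with Eq. (9). Doubling the bonds thus reduces the low-frequency rate fourfold but gives no net suppression.

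## IV. Limits to the suppression of one-phonon relaxation

### A. Rates below a given frequency

The kernel in Eq. (7) is positive, and $\xi\ge0$ when $\Delta\Phi\ge0$ and $\Delta M\le0$. For the centers covered by Eq. (7), we conclude that *stiffening, or a lighter impurity, can only lower the logarithmic mean below any cutoff*. Softening, or a heavier impurity, can only raise it. This establishes the mechanism proposed in Ref. [1] for every host and site symmetry.

For class A with $K\ge0$, one has $0\le\xi\le d$. Above $\lambda_M$, $\xi(t)$ is the number of localized modes above $t$. Equation (7) then gives, for $\Omega\le\omega_M$,

$$
B(\Omega)\ \le\ -\langle\ln r\rangle_\Omega\ \le\ B(\Omega)+4d\,{\rm arccosh}\frac{\omega_M}{\Omega}, \tag{11}
$$

$$
B(\Omega)=4\sum_{\omega_j>\omega_M}\left[{\rm arccosh}\frac{\omega_j}{\Omega}-{\rm arccosh}\frac{\omega_M}{\Omega}\right].
$$

Neither bound can be improved within the class of harmonic hosts. To see this, take $0<\theta<1$, $\lambda_L\ge\lambda_M$ and

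$$
D(\lambda)=\left(\frac{\lambda_M-\lambda}{-\lambda}\right)^{\theta}\frac{\lambda_L-\lambda}{\lambda_M-\lambda}.
$$

This is a Herglotz function. It equals $1+Kg$, where $K>0$ and $g$ is the Stieltjes transform of a probability density positive on $(0,\lambda_M)$. Every such density is the spectral density of a nonnegative Jacobi matrix, that is, of a semi-infinite harmonic chain. Here $\xi=\theta$ in the band, so the two bounds are approached as $\theta\to0$ and $\theta\to1$. Direct sums give the same result for any $d$.

Equation (9) also limits uniform suppression. If $W\le sW_0$ for all couplings and all band frequencies, then $r\le s^d$, and therefore

$$
\sum_j{\rm arccosh}\frac{\omega_j}{\omega_M}\ \ge\ \frac d4\ln\frac1s . \tag{12}
$$

Equality is attained. Take the chain with $\beta=\sqrt s<1$ as the reference lattice and stiffen it to $\beta=1/\sqrt s$. By Eq. (10), the ratio of the rates equals $s$ at every band frequency.

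### B. Individual transitions

At a site of low symmetry, one transition involves several coordinates. Consider class A with $K>0$, and put

$$
\sigma=K^{1/2}\rho_0K^{1/2},\qquad
Y=K^{1/2}RK^{-1/2}=1-K^{1/2}QGQ^TK^{1/2}.
$$

Let $e$ be the unit vector along $K^{-1/2}v$. The Cauchy–Schwarz inequality gives

$$
\frac W{W_0}=\frac{e^\dagger Y\sigma Y^\dagger e}{e^\dagger\sigma e}\ge\chi\,|e^\dagger Ye|^2,\qquad
\chi=\frac1{(e^\dagger\sigma e)(e^\dagger\sigma^{-1}e)} .
$$

The function $1/(e^\dagger Ye)$ is a Herglotz function equal to 1 at infinity. It is positive for $\lambda<0$ and for $\lambda>\omega_+^2$, where $\omega_+$ is the highest frequency of the doped lattice. Averaging its representation (5) as before, and using $\xi_f\le1$, we find

$$
\left\langle\ln\frac W{W_0}\right\rangle_\Omega\ \ge\ \langle\ln\chi\rangle_\Omega-4\,{\rm arccosh}\frac{\omega_+}{\Omega}. \tag{13}
$$

Only the highest frequency enters, however many localized modes there are. The factor $\chi$ describes the anisotropy of the host response and is unchanged when $K$ is multiplied by a positive number. In a single channel $\chi=1$, and Eq. (13) becomes an equality at $\Omega=\omega_M$.

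### C. Integrated rates

The ordinary frequency integral of the rate can also be bounded. Keep class A with $K>0$, and normalize the coordinates so that $V=M^{-1/2}Q^T$ satisfies $V^\dagger V=1$. The dynamical matrices are $H_0=M^{-1/2}\Phi_0M^{-1/2}$ and $H=H_0+VKV^\dagger$.

Let $\Pi$ be the spectral measure of $H$, put $\mu=V^\dagger\Pi V$, and define $\mu_0$ likewise. Their densities are $\rho$ and $\rho_0$. Introduce

$$
\Lambda=\Omega^2,\qquad \varepsilon=\|\mu_0([0,\Lambda])\|,\qquad
k_0=\|V^\dagger H_0V\|,\qquad \kappa=K_{\min}/k_0,
$$

where $K_{\min}$ is the smallest eigenvalue of $K$. In a single channel, $1+\kappa$ is the factor by which the local force constant increases.

Split $V=V_-+V_+$ according to whether the spectrum of $H_0$ lies in $[0,\Lambda]$ or above it. For $\lambda<\Lambda$, put $g_+=V_+^\dagger(H_0-\lambda)^{-1}V_+$. Then

$$
(H-\lambda)(H_0-\lambda)^{-1}V_+=V_++VKg_+(\lambda).
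$$

Multiply by $\Pi(d\lambda)$ on the left and integrate over $J=[0,\Lambda']$, with $\Lambda'<\Lambda$. The power series of $(H_0-\lambda)^{-1}V_+$ converges uniformly on $J$, and the left side integrates to zero term by term. Consequently $\Pi(J)V_-=\int_J\Pi(d\lambda)V(1+Kg_+)$, so that

$$
\int_J(1+g_+K)\,d\mu\,(1+Kg_+)=V_-^\dagger\Pi(J)V_-\le\mu_0([0,\Lambda]).
$$

For a unit vector $e$, the Cauchy–Schwarz inequality applied to the measure $e^\dagger\mu_0e$ above $\Lambda$ gives

$$
e^\dagger g_+(\lambda)e\ge e^\dagger g_+(0)e\ge(1-\varepsilon)^2/k_0 .
$$

Hence $N=K^{1/2}g_+K^{1/2}\ge\kappa(1-\varepsilon)^2$. Multiply the matrix inequality by $K^{1/2}$ on both sides and take the trace. The integrand becomes ${\rm tr}[(1+N)^2K^{1/2}d\mu\,K^{1/2}]$. Letting $\Lambda'\to\Lambda$, we obtain

$$
{\rm tr}\,K\mu([0,\Lambda))\ \le\ \frac{{\rm tr}\,K\mu_0([0,\Lambda])}{\left[1+\kappa(1-\varepsilon)^2\right]^2}. \tag{14}
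$$

The Birman–Solomyak monotonicity theorem [12] gives this inequality with the denominator replaced by 1. For a single channel at zero temperature, with absolutely continuous $\mu_0$, Eq. (14) implies

$$
\int_0^\Omega\omega W\,d\omega\ \le\ \left[1+\kappa(1-\varepsilon)^2\right]^{-2}\int_0^\Omega\omega W_0\,d\omega . \tag{15}
$$

## V. Multiphonon relaxation

Consider a nondegenerate single channel of class A in a gapless host, at zero temperature and with finite zero-point amplitude. Suppose that stiffening produces the net suppression $s=\exp\langle\ln r\rangle_E<1$. By Eq. (9) and $\xi\le1$, there is exactly one localized mode, with frequency

$$
\omega_L=\tfrac12\,\omega_M\left(s^{1/4}+s^{-1/4}\right). \tag{16}
$$

Let $\psi$ be its normalized eigenvector and $w=|V^\dagger\psi|^2$ its spectral weight. The projector $\Pi_\perp=1-VV^\dagger$ annihilates the perturbation, so

$$
(\omega_L^2-\lambda_M/2)\,\Pi_\perp\psi=\Pi_\perp(H_0-\lambda_M/2)\psi .
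$$

The norm of the right side is at most $\lambda_M/2$, and $\|\Pi_\perp\psi\|^2=1-w$. Together with Eq. (16), this gives

$$
w\ge\left(\frac{1-s}{1+s}\right)^2 . \tag{17}
$$

The spectrum of the correlation function of $q$ is

$$
j(\omega)=\hbar\rho(\omega^2)+\frac{\hbar w}{2\omega_L}\,\delta(\omega-\omega_L).
$$

For nonresonant intermediate levels, the two-phonon rate across a gap $\hbar\Delta$ is

$$
W^{(2)}(\Delta)=\frac\pi{\hbar^2}\int|A(\omega,\Delta-\omega)|^2j(\omega)j(\Delta-\omega)\,d\omega .
$$

The symmetric amplitude $A$ is the sum of the first-order quadratic and second-order linear terms, so their interference is included. Retaining the processes with one localized and one band phonon, we find for $0<\omega<\omega_M$

$$
W^{(2)}(\omega_L+\omega)\ \ge\ \frac\pi{\omega_L}\left(\frac{1-s}{1+s}\right)^2|A(\omega_L,\omega)|^2\rho(\omega^2). \tag{18}
$$

This range includes gaps above $2\hbar\omega_M$, across which two-phonon decay in the host is impossible.

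For large gaps, take the transition matrix element in normally ordered form, $\sum_nh_n\,{:}q^n{:}/n!$. Assume that $|h_n|$ lies between two positive geometric sequences, as it does when the interaction depends exponentially on $q$. To first order in this interaction,

$$
W(\Delta)=\frac{2\pi}{\hbar^2}\sum_n\frac{|h_n|^2}{n!}\,j^{*n}(\Delta),
$$

where $j^{*n}$ is the $n$-fold convolution. To remove the fine structure, consider $Z(\Delta)=\int_\Delta^\infty W\,d\Delta'$.

Only orders $n\ge\Delta/\omega_+$ contribute to $Z$, and each contributes at most ${\rm const}^n/n!$. Conversely, for small $\delta>0$ the interval $[\omega_+-\delta,\omega_+]$ has positive weight in $j$. Taking $n=\lceil\Delta/(\omega_+-\delta)\rceil$ phonons from it, and one more from the band, gives a lower bound of the same form. Stirling's formula, followed by $\delta\to0$, yields

$$
\ln Z=-\frac{\Delta}{\omega_+}\ln\frac{\Delta}{\omega_+}\,[1+o(1)],
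$$

which is the familiar form of the energy gap law [13]. Here $\omega_+=\omega_M$ in the host and $\omega_+=\omega_L$ in the doped lattice. Equation (16) therefore gives

$$
\lim_{\Delta\to\infty}\frac{\ln Z(\Delta)}{\ln Z_0(\Delta)}=\frac2{s^{1/4}+s^{-1/4}}<1 . \tag{19}
$$

Any net suppression of one-phonon relaxation thus makes $Z/Z_0$ grow without bound with the gap. For example, $s=0.1$ requires a localized mode at $1.17\,\omega_M$ carrying at least two thirds of the spectral weight, and it reduces the gap law exponent by about 15%.

## VI. Symmetric dimer in CsCdBr₃:Pr³⁺

The three cation sites of the dimer form the core, and the twelve bromine ligands form the shell. The 36 relative displacements transform under $D_{3d}$ as

$$
4\Gamma_{1g}+2\Gamma_{2g}+6\Gamma_{3g}+2\Gamma_{1u}+4\Gamma_{2u}+6\Gamma_{3u}.
$$

Suppose that the three cations interact only with their nearest bromine neighbors and that the spectrum is gapless. Equation (9) then applies in each symmetry sector, with the Pr mass defect and the vacancy included. Table I gives the result for $\omega_M=180$ cm⁻¹ and the localized frequencies quoted in Ref. [1].

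**Table I.** Net suppression factors obtained from Eq. (9).

| Symmetry | $d$ | $\omega_j$ (cm⁻¹) | $\exp\langle\ln r\rangle_E$ | Per coordinate, $\exp(\langle\ln r\rangle_E/d)$ |
|---|---|---|---|---|
| $\Gamma_{1g}$ | 4 | 191.7 | 0.24 | 0.70 |
| $\Gamma_{2u}$ | 4 | 191.2 | 0.25 | 0.70 |
| $\Gamma_{3g}$ | 6 | 196.5 | 0.18 | 0.75 |
| $\Gamma_{3u}$ | 6 | 190 | 0.27 | 0.80 |
| $\Gamma_{2g}$, $\Gamma_{1u}$ | 2 each | none quoted | 1 | 1 |

Over all 36 coordinates the mean factor is 0.78. The much larger reductions found in Ref. [1] concern transition frequencies below 100 cm⁻¹, a range that carries the weight 0.375 in Eq. (9). A mean reduction per coordinate by more than $0.78^{-1/0.375}\approx1.9$ in that range forces a mean enhancement above it. Within this model, the large reductions must therefore be selective in the coupling vector, or be accompanied by faster relaxation at higher frequencies.

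These numbers are illustrative. The band edge is known only approximately, and the rigid ion model of Ref. [2] includes long-range forces on the cations. Within the short-range core model, gaps or further localized modes would turn the table entries into upper bounds. This follows from Eq. (8), since $c_E\le0$ and $\gamma_E\ge\gamma_{[0,\lambda_M]}$.

## VII. Conclusion

The suppression of relaxation found numerically in CsCdBr₃:Pr³⁺ has been placed under an exact law, Eq. (6), for locally reconstructed harmonic lattices. Stiffening can only lower the logarithmic mean of the one-phonon rates below any cutoff. Equation (11) gives the best possible bounds on this effect, while Eqs. (13) and (14) bound individual transitions and integrated rates.

The suppression and the localized modes, reported as separate features in Ref. [1], are quantitatively linked. Over a gapless spectrum, the localized frequencies determine the net suppression through Eq. (9). In a single channel, that suppression in turn fixes a minimum weight of the localized mode and the change of the energy gap law. Bond stiffening that gives a net narrowing of closely spaced crystal field levels therefore also accelerates, in the sense of Eq. (19), nonradiative decay across large gaps.

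## References

1. M. N. Popova, E. P. Chukalina, B. Z. Malkin, A. I. Iskhakova, E. Antic-Fidancev, P. Porcher, and J. P. Chaminade, arXiv:cond-mat/0007318.
2. B. Z. Malkin, A. I. Iskhakova, S. Kamba, J. Heber, M. Altwein, and G. Schaack, Phys. Rev. B **63**, 075104 (2001).
3. P. G. Klemens, Phys. Rev. **125**, 1795 (1962); J. G. Castle, D. W. Feldman, P. G. Klemens, and R. A. Weeks, Phys. Rev. **130**, 577 (1963).
4. I. M. Lifshitz, Nuovo Cimento Suppl. **3**, 716 (1956); P. D. Mannheim and S. S. Cohen, Phys. Rev. B **4**, 3748 (1971).
5. *Bounds on localized modes in the crystal impurity problem*, arXiv:cond-mat/0510542; *When can phonon modes be trapped by arbitrarily weak local defects?*, arXiv:2511.03580.
6. N. Chanda and A. Lunghi, arXiv:2603.05393; G. Sansone, L. A. Mariano, S. Carretta, P. Santini, and A. Lunghi, arXiv:2603.12160.
7. K. Ohata, J.-Y. Dong, Y. Kitahama, A. Ishizaki, and K. Goda, arXiv:2610.29404.
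8. O. D. Miller and F. Monticone, arXiv:2605.24738; *Alternative sum rules and waterbed effects of Lorentz resonator system for sound absorption and transmission in a unidimensional waveguide*, arXiv:2411.19634.
9. H. W. Bode, *Network Analysis and Feedback Amplifier Design* (Van Nostrand, New York, 1945).
10. K. M. Case, J. Math. Phys. **16**, 1435 (1975); R. Killip and B. Simon, arXiv:math-ph/0112008; D. Damanik, R. Killip, and B. Simon, arXiv:math/0702388; J. S. Christiansen, B. Simon, and M. Zinchenko, arXiv:0906.1630.
11. M. G. Krein, Mat. Sb. **33**, 597 (1953); N. Aronszajn and W. F. Donoghue, J. Anal. Math. **5**, 321 (1956–57); F. Gesztesy and E. Tsekanovskii, Math. Nachr. **218**, 61 (2000).
12. See F. Gesztesy, K. A. Makarov, and A. K. Motovilov, arXiv:math/9909076, and the work of M. Sh. Birman and M. Z. Solomyak cited there.
13. L. A. Riseberg and H. W. Moos, Phys. Rev. **174**, 429 (1968); R. Englman and J. Jortner, Mol. Phys. **18**, 145 (1970).
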